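\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{notaz}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand\E{\mathcal{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\A{\mathcal{A}}
\newcommand\Cr{\mathcal{C}}
\newcommand\F{\mathcal{F}}
\newcommand\Lc{\mathcal{L}}
\newcommand\ep{\varepsilon}
\newcommand\Hin{H^{\mathrm{in}}}
\newcommand\y{\mathbf{y}}

\title{On the Birkhoff conjecture for refraction billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a galactic refraction billiard a Keplerian centre acts inside a planar domain, a harmonic force acts outside, and Snell's law holds at the interface. The disc centred at the attracting mass is integrable. We prove that, among smooth star-shaped domains and at every energy, it is the only integrable case. Integrability may mean an analytic first integral (for analytic interfaces), a continuous foliation of the phase cylinder by invariant curves, or a smooth such foliation of a neighbourhood of its boundary. In the last case it is enough that a sequence of leaves be invariant. We also prove that any other domain has, outside a discrete set of energies, no invariant curve at all near the boundary of the cylinder. The domain need not be convex or close to a disc, and the energy need not be large.
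\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

This paper concerns a particle moving in the harmonic core of a galaxy with a central Black Hole. The latter governs the motion in a bounded domain $D\subset\R^2\simeq\mathbb C$ containing the origin, and the galaxy governs it elsewhere. Trajectories solve $z''=\nabla V(z)$, $\frac12|z'|^2=V(z)$, where
\begin{equation}\label{potential}
V(z)=\begin{cases}
V_I(z)=\E+h+\dfrac{\mu}{|z|}&\text{if }z\in D,\\[2mm]
V_E(z)=\E-\dfrac{\omega^2}{2}|z|^2&\text{if }z\notin D.
\end{cases}
\end{equation}
Across $\partial D$ the tangential component of the velocity is conserved, which is Snell's law. We call $\E$ the energy. With $\T=\R/2\pi\Z$, our standing assumptions are
\begin{equation}\label{standing}
\begin{gathered}
\partial D=\gamma(\T),\qquad \gamma(\xi)=r(\xi)e^{i\xi},\qquad r\in C^\infty(\T),\quad r>0,\\
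\mu,\omega>0,\qquad h\geq0,\qquad \E>\E_0:=\tfrac12\omega^2\max r^2 .
\end{gathered}
\end{equation}
The last inequality says that $\bar D$ lies in the Hill region of $V_E$. Every smooth convex domain containing the origin is of this form. When $r$ is constant we call $D$ a \emph{centred disc}.

The model comes from \cite{DEK}, and its mathematical study was begun by De Blasi and Terracini. They analysed the stability of homothetic orbits in \cite{DT1}. In \cite{DT2} they integrated the centred disc and obtained invariant curves, caustics and Aubry--Mather sets for its small perturbations. Barutello, De Blasi and Terracini \cite{BDT} then established symbolic dynamics and analytic non-integrability for \emph{large} $h$, provided $r$ has two non-antipodal strict extrema, one of them nondegenerate. This leaves out moderate values of $h$ for all shapes. It also leaves out, for all $h$, off-centre discs and ellipses with a focus at the origin, for which numerical experiments are reported in \cite{BCD}.

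The question behind these works is the analogue of the Birkhoff conjecture: \emph{is the centred disc the only integrable refraction billiard?} We give a positive answer, for all parameters in \eqref{standing} and for several of the usual meanings of integrability.

We begin with first integrals. Consider the two parts of the energy surface,
\[
\Sigma_I=\{(z,v):z\in\bar D\setminus\{0\},\ |v|^2=2V_I\},\qquad
\Sigma_E=\{(z,v):z\notin D,\ |v|^2=2V_E\}.
\]
An \emph{analytic first integral} is a pair of real analytic functions $G_I$, $G_E$ on these manifolds with boundary which are constant along the arcs and take the same value before and after each refraction. Nothing is required at collisions or at total reflections.

\begin{thm}[First integrals]\label{thm:analytic}
Let $r$ be analytic. If there is a non-constant analytic first integral at one energy $\E>\E_0$, then $D$ is a centred disc.
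\end{thm}

The other results involve the first return map $\F$, which follows an outer arc and the subsequent inner one (see \S\ref{sec:return}). We use the canonical coordinates $(\xi,p)$, where $p=z'\cdot\dot\gamma(\xi)$. With $P_E=|\dot\gamma|\sqrt{2V_E(\gamma)}$, the phase cylinder and its upper boundary are
\[
\A=\{(\xi,p):|p|<P_E(\xi)\},\qquad \Cr=\{(\xi,p):p=P_E(\xi)\}.
\]
On the \emph{critical curve} $\Cr$ the outer ray is tangent to $\partial D$, and the inner one is at the threshold of total reflection. An \emph{invariant curve} is a non-contractible Jordan curve $\Lc\subset\A$ on which $\F$ is defined and such that $\F(\Lc)=\Lc$.

\begin{thm}[Total integrability]\label{thm:total}
Suppose that, at one energy $\E>\E_0$, some homeomorphism $\T\times(0,1)\to\A$ sends every circle $\T\times\{t\}$ onto an invariant curve. Then $D$ is a centred disc.
\end{thm}

Our main result only uses an arbitrarily thin neighbourhood of $\Cr$.

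\begin{thm}[Integrability near the boundary]\label{thm:smooth}
Fix $\E>\E_0$. Let $H(\xi,p)$ be a $C^\infty$ function near $\Cr$, with $H=0$ and $dH\neq0$ on $\Cr$. Suppose that the level curves $\{H=\lambda_j\}$ are invariant curves for some sequence $\lambda_j\to0$. Then $D$ is a centred disc.
\end{thm}

In particular, only centred discs have a neighbourhood of $\Cr$ foliated by invariant curves smoothly up to $\Cr$. If the energy is allowed to vary, no regularity and no foliation are needed.

\begin{thm}[Absence of invariant curves]\label{thm:energy}
Fix $h,\mu,\omega$ and a domain $D$ which is not a centred disc. The set of energies $\E>\E_0$ at which every neighbourhood of $\Cr$ contains an invariant curve consists of isolated points. In particular, it is at most countable.
\end{thm}

Thus a refraction billiard with a continuous invariant foliation near $\Cr$ for an interval of energies is a centred disc. Conversely, for a centred disc $p$ is the angular momentum, and the hypotheses of Theorems \ref{thm:analytic}--\ref{thm:smooth} hold at every energy.

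Two questions remain open. At the exceptional energies of Theorem \ref{thm:energy}, if there are any, we do not exclude a foliation near $\Cr$ which is not smooth up to $\Cr$ in the variables $(\xi,p)$. Also, we prove non-integrability and not chaos; in the regime that it covers, \cite{BDT} gives more information on the dynamics.

\subsection{Comparison with Birkhoff and Kepler billiards}

For classical billiards, Theorem \ref{thm:total} corresponds to a theorem of Bialy \cite{Bi}. His proof relies on the twist condition, which may fail here \cite{DT2}; ours uses reversibility. The Birkhoff conjecture was proved near ellipses in \cite{ADK,KS}, and for centrally symmetric tables in \cite{BM}. The recent preprints \cite{OA1,OA2} treat continuous foliations near the boundary of smooth tables of positive curvature. For reflecting walls with a potential, analytic rigidity was obtained in \cite{BBDT} for one centre at high energy, up to one exceptional position of the centre, and in \cite{BT} for two centres. None of these results is used below.

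Theorems \ref{thm:smooth} and \ref{thm:energy} are in sharp contrast with the classical picture. Every smooth Birkhoff table of positive curvature has invariant curves accumulating on the boundary of the cylinder \cite{La}, and they can be taken among the leaves of a smooth foliation \cite{KP}. With refraction, this property already characterizes the centred disc.

The reason is the following. Write $\F=T_I\circ T_E$, with one factor for each arc. At $\Cr$ the inner map $T_I$ is smooth in $p$, while the outer map $T_E$ has a square root singularity. An integral which is regular in $p$ cannot distinguish the two determinations of the root, and this forces the two factors to be compatible with it separately. We deduce that $\partial D$ solves an analytic differential equation, and then that $T_I$ commutes with a power of $T_E$. By analytic continuation this relation reaches the homothetic orbit through the farthest point of $\partial D$. There it fails by order four, or at the first nontrivial order in degenerate cases. At order four the obstruction is that inner orbits are hyperbol\ae\ while outer ones are ellipses.

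We borrow several ideas. The expansions at grazing incidence are those of Lazutkin \cite{La} and Marvizi--Melrose \cite{MM}, and the convexity argument in Lemma \ref{lem:gutkin} is Mather's \cite{Ma}. The invariance of $\Cr$ under $T_I$ is a variant of Gutkin's constant angle property \cite{Gu}. The local computation is shortened by the known integrals of Kepler and Hooke billiards in conics \cite{Pa,GJ,TZ}. For rigidity of commuting billiards with two different tables, see \cite{Gl}.

Theorems \ref{thm:total}, \ref{thm:analytic}, \ref{thm:smooth} and \ref{thm:energy} are proved, in this order, in \S\S\ref{sec:return}--\ref{sec:energy}.

\section{Preliminaries and notation}\label{sec:prel}

Inner and outer arcs are reparametrized geodesics of the Jacobi metrics $g_I=2V_I|dz|^2$ and $g_E=2V_E|dz|^2$. We set $P_I=|\dot\gamma|\sqrt{2V_I(\gamma)}$ and $\A_I=\{|p|<P_I\}$. Since $V_I>V_E>0$ on $\partial D$, we have $\bar\A\subset\A_I$.

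\subsection{Inner arcs}
In the Levi-Civita variable $\zeta$, with $z=\zeta^2$,
\[
g_I=8\big((\E+h)|\zeta|^2+\mu\big)|d\zeta|^2 .
\]
This metric is analytic, complete and negatively curved on the whole plane (cf.\ \cite[Appendix A]{DT2}). Its geodesics through $\zeta=0$ are the radial collision--ejection orbits. The preimage $\tilde D$ of $D$ is bounded by the Jordan curve $\tilde\gamma(\xi)=\sqrt{r(\xi)}e^{i\xi/2}$, $\xi\in\R/4\pi\Z$. By the Cartan--Hadamard theory, all geodesics are minimizing. The distance $d_I$ is convex in each variable, and it is analytic off the diagonal, jointly with $\E$.

Let $S(\xi_0,\xi_1)=d_I(\tilde\gamma(\xi_0),\tilde\gamma(\xi_1))$, and denote its partial derivatives by subscripts $0$ and $1$. For a geodesic which enters $\tilde D$ transversally with data $(\xi_0,p_0)$ and leaves it transversally with data $(\xi_1,p_1)$, the variation formul\ae\ give
\begin{equation}\label{gen}
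p_0=-S_0,\qquad p_1=S_1,\qquad S_{01}>0 .
\end{equation}

\subsection{Outer arcs}\label{ssec:outer}
A non-radial outer orbit is an ellipse centred at the origin. Along it, $|z|^{-2}$ as a function of the polar angle $\eta$ belongs to
\[
\mathcal T=\operatorname{span}\{1,\cos2\eta,\sin2\eta\}.
\]
If an element of $\mathcal T$ has a simple zero at $\xi$, it has exactly one zero in $(\xi,\xi+\pi)$, where its derivative has the opposite sign.

We denote by $\ell$ the $g_E$-arclength of $\partial D$, so that $d\ell=P_E\,d\xi$. The geodesic curvature of $\partial D$ for $g_E$ is denoted by $k$. Its sign is such that the tangent orbit stays locally outside $D$ if $k>0$, and inside if $k<0$. On $\A$ we also use the angle $\theta\in(0,\pi)$ between the outer ray and $\dot\gamma$. Thus $p=P_E\cos\theta$, and $\cos\theta$ is the momentum conjugate to $\ell$.

\begin{notaz}\label{not:flat}
For functions or maps which are smooth in $(\xi,\theta)$ near $\theta=0$, the symbol $\simeq$ means equality of the Taylor series at every point of $\{\theta=0\}$. If, for each $\xi$, a smooth function $F$ vanishes along a sequence $\theta_j\to0^+$, then $F\simeq0$. Near the origin of $\R^2$, the symbol $O_n$ stands for terms vanishing to order at least $n$.
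\end{notaz}

\section{First return map}\label{sec:return}

Given $(\xi,p)\in\A$, follow the outer orbit which leaves $\gamma(\xi)$ outwards with momentum $p$ until it first meets $\partial D$. If it does so transversally, let $T_E(\xi,p)\in\A$ be the data at that point. Define $T_I$ in the same way on $\A_I$, using the regularized inner orbit. Both maps have open domains, and they are injective, smooth and preserve $dp\wedge d\xi$. They are analytic when $r$ is. Since Snell's law conserves $p$,
\[
\F=T_I\circ T_E ,
\]
on the open set where the composition is defined and takes values in $\A$. With $\sigma(\xi,p)=(\xi,-p)$, time reversal gives
\begin{equation}\label{rev}
\sigma T_E\sigma=T_E^{-1},\qquad \sigma T_I\sigma=T_I^{-1}.
\end{equation}
The radial outer arc from $\gamma(\xi)$ starts with $p=\sqrt{2V_E}\,\dot r$, and the radial inner arc with $p=-\sqrt{2V_I}\,\dot r$. Each returns to $\gamma(\xi)$ with the opposite momentum. In particular, if $\dot r(\xi)=0$ then $(\xi,0)$ is fixed by both $T_E$ and $T_I$: this is a \emph{homothetic} fixed point.

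\begin{proof}[Proof of Theorem \ref{thm:total}]
By hypothesis $\F$ is a homeomorphism of $\A$ which preserves area, orientation and both ends. By \eqref{rev}, $R=\sigma T_E$ is an involution of $\A$ with $R\F R=\F^{-1}$. It fixes every point of the curve $\mathcal B=\{p=\sqrt{2V_E}\,\dot r\}$.

Lift $R$ to the universal cover so that it fixes the lift of $\mathcal B$. Lift $\F$ so that it fixes a homothetic point, which lies on $\mathcal B$. The lifts commute with the deck translation and still satisfy $R\F R=\F^{-1}$. For $q\in\mathcal B$ we get $\F^{-n}q=R\F^nq$. As $R$ has bounded displacement on the leaf through $q$, the rotation number $\rho$ of this leaf satisfies $-\rho=\rho$, so it vanishes.

The leaves which meet $\mathcal B$ form a compact interval. If this interval has interior, their union is a closed annulus in which recurrent points are dense, by Poincar\'e's theorem. A recurrent point of a circle homeomorphism with rotation number zero is fixed, so $\F$ is the identity on this annulus. Otherwise $\mathcal B$ is itself a leaf. Then $\F=\F^{-1}$ on $\mathcal B$, and an involution with rotation number zero is the identity.

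In both cases $\F$ fixes $\mathcal B$ pointwise. Hence the inner arc leaving $\gamma(\xi)$ with momentum $-\sqrt{2V_E}\,\dot r$ returns to $\gamma(\xi)$. A hyperbola has no double point, so this arc is radial. Therefore $(\sqrt{2V_I}-\sqrt{2V_E})\dot r=0$ for all $\xi$, and $r$ is constant.
\end{proof}

\section{The local problem: rigidity at a homothetic orbit}\label{sec:local}

After a rotation, $r$ attains its maximum $r_0$ at $\xi=0$. In this section we study the germs of $T_I$ and $T_E$ at $(0,0)$, and prove the following.

\begin{prop}\label{prop:local}
Suppose that the Taylor series of $r$ at $0$ is not constant. Then, as formal maps at $(0,0)$:
\begin{itemize}
\item[(a)] $T_I$ and $T_E$ have no common non-constant invariant power series;
\item[(b)] $T_I$ does not commute with $T_E^4$.
\end{itemize}
\end{prop}

\subsection{A common form for the two dynamics}
Write $z=r_0e^{u+ix}$. The boundary is a graph
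\[
u(x)=\frac\kappa2x^2+\frac{u_3}3x^3+\frac{u_4}4x^4+O_5,\qquad\kappa\leq0 .
\]
Both Jacobi metrics take the form
\[
\Lambda(u)(du^2+dx^2),\qquad \Lambda(u)=ae^{mu}+be^{2mu},
\]
with $m=1$ inside and $m=2$ outside. Using $m$ as an index,
\[
a_1=2\mu r_0,\quad b_1=2(\E+h)r_0^2,\qquad a_2=2\E r_0^2,\quad b_2=-\omega^2r_0^4 .
\]
Set $N=a+b$, $\nu_1=\sqrt{N_1}$ and $\nu_2=-\sqrt{N_2}$. Then
\begin{equation}\label{signs}
N_1>N_2>0,\qquad b_1>0>b_2 .
\end{equation}
We omit the index, and write $T$ for either map, in statements which apply to each dynamics separately.

The momenta $q,L$ conjugate to $u,x$ satisfy $q^2+L^2=\Lambda$, and $p=L+u'(x)q$ on $\partial D$. In a suitable time the equations of motion are $\dot u=q$, $\dot x=L$, $\dot q=\Lambda'/2$, $\dot L=0$. Since $\Lambda'/2-m\Lambda=-\frac m2ae^{mu}$, they conserve the Runge--Lenz type quantity
\[
Y=e^{imx}\big(a+2iL(q+iL)e^{-mu}\big).
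\]

The homothetic arc starts with $q=-\nu$ and ends with $q=\nu$. For a nearby arc from $(u_0,x)$ to $(u_1,y)$, the conservation of $\arg Y$ gives, to first order,
\[
L=\beta(x-y),\qquad\beta=\frac{ma}{4\nu}.
\]
So nearby arcs are determined by their endpoints. Their Jacobi length is an analytic and symmetric function of the endpoints, and its derivatives in $u_0$ and $u_1$ equal $\nu$ at the homothetic arc. Its restriction $s(x,y)$ to $\partial D$ generates $T$, in the sense that $T(x,-s_x)=(y,s_y)$, and
\[
s_x=\alpha x+\beta y+O_2,\qquad\alpha=\nu\kappa-\beta .
\]
We record three consequences.
\begin{itemize}
\item[(P1)] A series $G(x,p)$, even in $p$, is $T$-invariant if and only if $G(x,s_x(x,y))$ is symmetric in $(x,y)$. The same holds modulo $O_n$.
\item[(P2)] Adding $\ep x^n/n+O_{n+1}$ to $u(x)$ adds $\nu\ep x^{n-1}+O_n$ to $s_x$.
\item[(P3)] The linear part of $T$ has trace $-2\alpha/\beta=2-8N\kappa/(ma)\geq2$. It is hyperbolic if $\kappa<0$, and a nontrivial shear if $\kappa=0$. Its invariant polynomials which are even in $p$ are the polynomials in $p^2-cx^2$, where
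\[
c=\alpha^2-\beta^2=N\kappa^2-\tfrac12ma\kappa .
\]
\end{itemize}

\subsection{Jets of the first integrals}
When $\kappa<0$ we set
\[
C=\frac c{\kappa^2}=N-\frac{ma}{2\kappa}>0,\qquad d=\frac{u_4}\kappa-\frac{m\kappa}2+\frac{m^2}6 .
\]
With this notation,
\begin{equation}\label{ident}
\alpha=\frac{\kappa(N+C)}{2\nu},\qquad\beta=\frac{\kappa(N-C)}{2\nu},\qquad(m-2\kappa)N=mb-2\kappa C .
\end{equation}

\begin{lemma}\label{lem:jets}
Let $\kappa<0$.
\begin{itemize}
\item[(i)] The polynomial $p^2-cx^2+Ax^3+Bxp^2$ is $T$-invariant modulo $O_4$ if and only if
\[
2\nu u_3=(\beta-2\alpha)B,\qquad A=\frac c2\Big(1+\frac CN\Big)B .
\]
\item[(ii)] If $u_3=0$, the polynomial $p^2-cx^2+Ax^4+Bx^2p^2$ is $T$-invariant modulo $O_5$ if and only if
\begin{align}
B&=-m\kappa-\frac{2N}{N+C}\,d,\label{eqB}\\
\frac A{\kappa^2}&=C\Big(\frac{m^2}{12}-\kappa^2\Big)+\frac{(m-2\kappa)^2}4N-\frac{N+C}2\,d .\label{eqA}
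\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
We compare $\partial D$ with the osculating conic $u^0(x)$, defined by
\[
e^{-mu^0}=1-t(1-\cos mx),\qquad t=\kappa/m .
\]
On this conic $e^{-mu^0}p=e^{-mu^0}L+tq\sin mx$. Squaring, and using $q^2=\Lambda-L^2$ and $e^{-mu^0}-t\cos mx=1-t$, we find
\begin{align*}
G^0(x,p)&:=e^{-2mu^0}p^2+ta(1-\cos mx)-t^2\Lambda(u^0)\sin^2mx\\
&\phantom{:}=ta+(1-2t)L^2-t\operatorname{Re}Y .
\end{align*}
Hence $G^0$ is invariant under the map associated with the conic. Expanding,
\begin{gather*}
u^0=\frac\kappa2x^2+\frac14\Big(\frac{m\kappa^2}2-\frac{m^2\kappa}6\Big)x^4+O_6,\\
G^0=p^2-cx^2+A^0x^4-m\kappa x^2p^2+O_6,\\
A^0=-\frac{m^3a\kappa}{24}+\frac{m^2N\kappa^2}3-\frac{m(2N-a)\kappa^3}2 .
\end{gather*}
Substituting $ma=2\kappa(N-C)$ shows that $A^0/\kappa^2$ is the right-hand side of \eqref{eqA} with $d=0$.

Now $u-u^0=\ep x^n/n+O_{n+1}$, where $(n,\ep)=(3,u_3)$ in case (i) and $(n,\ep)=(4,\kappa d)$ in case (ii). The given polynomial equals $G^0+A'x^n+B'x^{n-2}p^2+O_{n+1}$ for suitable $A',B'$. By (P1) and (P2), it is invariant modulo $O_{n+1}$ exactly when
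\[
A'x^n+B'x^{n-2}(\alpha x+\beta y)^2+2\nu\ep x^{n-1}(\alpha x+\beta y)
\]
is symmetric. For $n=3$ this means $2\nu\ep=(\beta-2\alpha)B'$ and $A'=\alpha(\alpha-\beta)B'$. For $n=4$ it means $B'=-\nu\ep/\alpha$ and $A'=-\alpha\nu\ep$. The claims follow from \eqref{ident}.
\end{proof}

Suppose instead that $u=\ep x^n/n+O_{n+1}$ with $n\geq3$ and $\ep\neq0$. Since $p=L+u'q$ and $L$ is conserved, $T(x,p)=(y,p_1)$ with
\begin{equation}\label{degmap}
y=x-p/\beta+O_2,\qquad p_1=p+\nu\ep(x^{n-1}+y^{n-1})+O_n .
\end{equation}

\begin{lemma}\label{lem:deg}
Let $G=p^2+O_3$ be even in $p$ and invariant under a map of the form \eqref{degmap}. The coefficients $A$ of $x^n$ and $B$ of $x^{n-2}p^2$ in $G$ satisfy
\[
A=\frac{4\nu\beta\ep}n\neq0,\qquad B=\frac{n(n-1)}{12\beta^2}A .
\]
\end{lemma}

\begin{proof}
Any polynomial in $p^2$ is invariant modulo $O_n$. By (P3) and induction on the degree, the terms of $G$ of degree less than $n$ form such a polynomial. The part $Q$ of degree $n$ therefore satisfies
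\[
Q(x,p)-Q(y,p)=2\nu\ep p\,(x^{n-1}+y^{n-1}),\qquad y=x-p/\beta .
\]
Put $x=X+p/(2\beta)$ and $y=X-p/(2\beta)$. The coefficients of $X^{n-1}p$ and $X^{n-3}p^3$ give
\[
\frac{nA}\beta=4\nu\ep,\qquad\binom n3\frac A{4\beta^3}+\frac{(n-2)B}\beta=\binom{n-1}2\frac{\nu\ep}{\beta^2},
\]
which is the claim.
\end{proof}

\subsection{Incompatibility of the two dynamics}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We first recall the standard embedding of $T$ in a formal flow. By (P3), $T$ acts on series modulo $O_n$ as a linear map with positive eigenvalues. This map has real powers $T^t$, whose entries are combinations of functions $t^je^{\lambda t}$ with $\lambda\in\R$. A nonzero combination of this kind has finitely many real zeros. So every polynomial identity satisfied by $T^t$ for infinitely many $t$ holds for all $t$.

It follows that $T^t$ is a formal area-preserving flow with the same invariant series as $T$, and that $\sigma T^t\sigma=T^{-t}$. Its Hamiltonian, denoted by $\mathcal H_I$ or $\mathcal H_E$ and taken without constant term, is thus even in $p$. It starts with a nonzero multiple of $p^2-cx^2$.

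If (a) fails, a non-constant series Poisson commutes with $\mathcal H_I$ and $\mathcal H_E$. In two variables this gives $\{\mathcal H_I,\mathcal H_E\}=0$. If (b) fails, $T_I$ commutes with every $T_E^t$. In both cases $\mathcal H_E\circ T_I=\mathcal H_E$. Hence the two maps have a common invariant series $G=p^2-cx^2+O_3$, even in $p$, and $c=c_1=c_2$.

If $\kappa=0$, Lemma \ref{lem:deg} gives $\nu_1\beta_1=\nu_2\beta_2$ and $\beta_1^2=\beta_2^2$. Then $N_1=N_2$, against \eqref{signs}.

Let $\kappa<0$, so that $C_1=C_2=C$. Since $N_1\neq N_2$, Lemma \ref{lem:jets}(i) shows that $G$ has no cubic terms and that $u_3=0$. Subtracting a multiple of $G^2$, we remove the term $p^4$. Then \eqref{eqB} and \eqref{eqA} hold for $m=1$ and $m=2$ with the same $A$ and $B$, and $d_2=d_1+(1-\kappa)/2$. By \eqref{ident},
\[
(1-2\kappa)N_1=b_1-2\kappa C,\qquad(1-\kappa)N_2=b_2-\kappa C .
\]
Equating the two values of $B$ yields
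\[
\frac{2C(N_1-N_2)}{N_1+C}\,d_1=N_2+\kappa C=b_2+\kappa N_2 ,
\]
so $d_1<0$ by \eqref{signs}. Equating the two values of $A$ yields
\begin{align*}
2(N_1-N_2)\,d_1&=-\kappa C+(1-2\kappa)^2N_1-(1-\kappa)(3-4\kappa)N_2\\
&=(1-2\kappa)b_1-(3-4\kappa)b_2 ,
\end{align*}
so $d_1>0$ by \eqref{signs}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $G^+(\xi,p)$ and $G^-(\xi,p)$ be the values of $G_I$ on the outward and the inward inner velocity with data $(\xi,p)$. They are analytic on $\A_I$. For fixed $\xi$, let $v(\theta)$ be the outer velocity at $\gamma(\xi)$ which makes the signed angle $\theta$ with $\dot\gamma$, counted positively outwards. Invariance under refraction means that
\[
G_E(\gamma(\xi),v(\theta))=G^\pm(\xi,P_E\cos\theta)\qquad\text{for }0<\pm\theta<\pi .
\]
As $P_E<P_I$, the three functions of $\theta$ appearing here are analytic on the whole circle. They therefore coincide, and $G^+=G^-$ on $\A$.

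Along the arcs we have $G^-\circ T_E=G^+$ and $G^+\circ T_I=G^-$; the latter extends to collision arcs by continuity. So $G^+$ is invariant under both maps near $(0,0)$. If $r$ is not constant, neither is its Taylor series, and Proposition \ref{prop:local}(a) shows that $G^+$ is constant near $(0,0)$. Then $G_I$ and $G_E$ equal this constant on open sets. Since $\Sigma_I$ and $\Sigma_E$ are connected, they do so everywhere.
\end{proof}

\section{Invariant curves near the critical angle}\label{sec:critical}

\subsection{The inner arcs}
Consider the property
\begin{equation}\tag{G}\label{G}
\partial D\text{ has positive geodesic curvature for }g_I,\text{ and }T_I(\Cr)=\Cr .
\end{equation}
The first condition prevents inner arcs from ending tangentially, so $T_I$ is a diffeomorphism of $\A_I$. By \eqref{rev} it also preserves $\sigma\Cr$, and hence $T_I(\A)=\A$.

\begin{lemma}\label{lem:gutkin}
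If every neighbourhood of $\Cr$ contains an invariant curve, then \eqref{G} holds, and the map $f$ induced by $T_I$ on $\Cr$ is an increasing diffeomorphism.
\end{lemma}

\begin{proof}
Let $Z$ be the range of $\F$; by hypothesis $\Cr\subset\bar Z$. Each $q\in Z$ is the final datum of an inner arc with initial datum in $\A$. Let $t(q)$ be its $g_I$-length. These arcs are uniformly transversal to $\partial D$ at both ends, because $\bar\A\subset\A_I$. So $t$ is bounded away from $0$, and it is bounded above by the diameter of $\tilde D$.

Let $q_j\in Z$ tend to $q\in\Cr$. Any limit of the corresponding arcs lies in $\bar D$ and is transversal at both ends. It is therefore obtained by following the geodesic backwards from $q$ up to its \emph{first transversal} meeting with the boundary. Thus the limit is unique, and $t$ extends continuously to $\Cr$. By the implicit function theorem $t$ is smooth on $\Cr$, and the initial data of the limit arcs define an immersion $\Phi:\Cr\to\bar\A$. This immersion is injective, since the arc is recovered from its initial datum in the same way.

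The endpoints $\tilde\gamma(\xi_0)$, $\tilde\gamma(\xi_1)$ of a limit arc are distinct. So $\xi_1-\xi_0$ avoids $4\pi\Z$, and $\Phi$ has degree one. From $dt=p_1d\xi_1-p_0d\xi_0$ we get
\[
\oint_{\Phi(\Cr)}p\,d\xi=\oint_{\Cr}p\,d\xi .
\]
The part of $\A$ above the Jordan curve $\Phi(\Cr)$ thus has zero area, and $\Phi(\Cr)=\Cr$. Let $f$ be the increasing diffeomorphism induced by $\Phi^{-1}$.

By \eqref{gen}, $S_0(\xi,f(\xi))+S_1(f^{-1}(\xi),\xi)=0$. Differentiating and using $S_{01}>0$,
\[
S_{00}(\xi,f(\xi))+S_{11}(f^{-1}(\xi),\xi)<0 .
\]
The left-hand side is the second derivative along $\tilde\gamma$ of the sum of the distances from two fixed points. This sum is convex, and its gradient at $\tilde\gamma(\xi)$ is a positive multiple of the outward normal. Hence the geodesic curvature at $\tilde\gamma(\xi)$ is positive. The limit arcs then have no interior tangency, so $\Phi=T_I^{-1}$ on $\Cr$.
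\end{proof}

The conclusion of Lemma \ref{lem:gutkin} is almost a differential equation for $\partial D$. Use $\ell$ as parameter in $f$ and $S$, and let primes denote derivatives with respect to it. Let $\y(\ell)$ consist of the two points of $\partial\tilde D$ with parameters $\ell$ and $f(\ell)$, together with the $g_E$-unit tangent vectors there. We write $k_0,k_0',\dots$ for $k,k',\dots$ evaluated at $\ell$, and $k_1,k_1',\dots$ for the same functions evaluated at $f(\ell)$.

\begin{lemma}\label{lem:ode}
Under the hypothesis of Lemma \ref{lem:gutkin}, $k_0,k_1$ are analytic functions of $(\y,f')$, and $k_0',k_1'$ are analytic functions of $(\y,f',f'')$. Moreover, $r$ is analytic in each of the following cases:
\begin{itemize}
\item[(i)] $f'$ is an analytic function of $\y$;
\item[(ii)] $f'''$ is an analytic function of $(\y,f',f'')$.
\end{itemize}
\end{lemma}

\begin{proof}
As $d_I$ is analytic, $S_{01}$ is an analytic function of $\y$. Likewise $S_{00}=e_0-n_0k_0$ and $S_{11}=e_1-n_1k_1$, where $e_i$ is a $g_E$-Hessian of $d_I$ and $n_i$ is a normal derivative of $d_I$. These are analytic functions of $\y$, and $n_i\neq0$ by transversality. Differentiating the identities $S_0(\ell,f(\ell))=-1$ and $S_1(\ell,f(\ell))=1$ gives
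\[
n_0k_0=e_0+S_{01}f',\qquad n_1k_1=e_1+S_{01}/f' .
\]
The Frenet equations at the two points now read $\y'=\mathbf V(\y,f')$ with $\mathbf V$ analytic, and the first assertion follows. In case (i) the function $\y$, and in case (ii) the function $(\y,f',f'')$, solves an autonomous analytic differential equation. Thus $\partial D$ is an analytic curve. As it is transversal to the rays from the origin, $r$ is analytic.
\end{proof}

\subsection{The outer arcs}
For the rest of this section we assume the hypotheses of Theorem \ref{thm:smooth}, so that Lemma \ref{lem:gutkin} applies. We may suppose that $H>0$ on the side of $\A$. Set $\Lc_j=\{H=\lambda_j\}$ and $\Hin=H\circ T_I$. By \eqref{G}, $\Hin$ is also a smooth function of $(\xi,p)$ which vanishes on $\Cr$ with nonzero differential, and
\begin{equation}\label{leaves}
\Hin\circ T_E=H\qquad\text{on every }\Lc_j .
\end{equation}
For small $\lambda$, the level curve $\{H=\lambda\}$ is a graph
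\begin{equation}\label{graph}
\cos\theta=1-\lambda\varphi_1(\ell)-\lambda^2\varphi_2(\ell)+O(\lambda^3),\qquad\varphi_1>0 .
\end{equation}

Near a point where $k\neq0$, an outer orbit which crosses $\partial D$ outwards with data $(\xi,\theta)$, $\theta$ small, has exactly one other crossing nearby. This crossing is inwards; it comes later if $k<0$ and earlier if $k>0$. We denote its data by $M(\xi,\theta)$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:short}
Let $k\neq0$ on an open interval $J$. Over $J$, the map $M$ extends smoothly across $\theta=0$, analytically if $r$ is analytic, and it is the identity on $\theta=0$.

Suppose that $\hat H\circ M\simeq H$ over $J$ for some smooth function $\hat H(\xi,p)$. Then $\hat H\simeq H$ over $J$, and there are constants $\varrho_1>0$ and $\varrho_2$ such that on $J$
\begin{equation}\label{laz}
\varphi_1=\varrho_1|k|^{2/3},\qquad\frac{\varphi_2}{\varphi_1}=-\frac4{45}\,\frac{\varphi_1k''}{k^3}+\varrho_2+\mathcal R(k,k',K).
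\end{equation}
Here $K$ is the Gauss curvature of $g_E$, and $\mathcal R$ is analytic for $k\neq0$.
\end{lemma}

Let $\Pi(\xi,p)=(\xi+\pi,p)$ denote the half-turn.

\begin{prop}\label{prop:outer}
One of the following alternatives holds:
\begin{itemize}
\item[(a)] $k<0$ everywhere, $T_E=M$ near $\Cr$, and $\Hin\simeq H$;
\item[(b)] $k>0$ everywhere, $D=-D$, $T_E=\Pi M$ near $\Cr$, and $\Hin\circ\Pi\simeq H$;
\item[(c)] $k=0$ everywhere, so that $\partial D$ is an outer orbit.
\end{itemize}
In cases (a) and (b), \eqref{laz} holds on the whole of $\partial D$. In all cases $T_E$ is a diffeomorphism of $\A$. It extends smoothly across $\theta=0$, analytically if $r$ is analytic, the extension preserves $\{\theta=0\}$, and $H\circ T_E^4\simeq H$.
\end{prop}

\begin{proof}
Outer orbits are periodic, so every outer arc returns to $\partial D$. In view of \eqref{rev}, $T_E$ is a diffeomorphism of $\A$ as soon as no outer arc which starts transversally ends tangentially.

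\smallskip\noindent\emph{Case 1: $k<0$ somewhere.}
Let $J$ be a component of $\{k<0\}$. For $\xi\in J$ and small $\theta$ we have $T_E=M$. By \eqref{leaves} and Notation \ref{not:flat}, $\Hin\circ M\simeq H$ over $J$. Lemma \ref{lem:short} shows that $|k|=(\varphi_1/\varrho_1)^{3/2}$ is bounded away from zero on $J$. So $J$ has no endpoints, (a) holds, and $H\circ T_E\simeq H$. Tangent orbits are locally inside $\bar D$, hence no outer arc ends tangentially.

\smallskip\noindent\emph{Case 2: $k\geq0$, and $k>0$ somewhere.}
For large $j$ the outer arcs issuing from $\Lc_j$ have positive angular momentum. Let $\chi_j(\xi)-\xi\in(0,2\pi)$ be the polar angle swept by the one which starts at $\gamma(\xi)$. As $T_E$ maps the graph $\Lc_j$ injectively into the graph $\{\Hin=\lambda_j\}$, the function $\chi_j:\R\to\R$ is increasing. By Helly's theorem we may assume that $\chi_j$ converges pointwise to a nondecreasing function $\chi$.

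Let $W=r^{-2}$, and let $w_\xi\in\mathcal T$ represent the orbit tangent to $\partial D$ at $\gamma(\xi)$. The limit arcs are tangent at both ends and do not enter $D$, so
\begin{equation}\label{bitangent}
w_{\chi(\xi)}=w_\xi,\qquad w_\xi\leq W\ \text{ on }[\xi,\chi(\xi)] .
\end{equation}
Let $v_\xi=\partial_\xi w_\xi\in\mathcal T$. We differentiate $w_\xi(\xi)=W(\xi)$ and $\partial_\eta w_\xi(\xi)=\partial_\eta W(\xi)$ with respect to $\xi$. This gives $v_\xi(\xi)=0$, and shows that $\partial_\eta v_\xi(\xi)=\partial_\eta^2(W-w_\xi)(\xi)$ has the sign of $k(\xi)$.

Let $J\subset\R$ be a component of $\{k>0\}$, and let $\chi$ be differentiable at $\xi\in J$. Then $v_\xi=\dot\chi(\xi)\,v_{\chi(\xi)}$. So $v_\xi$ vanishes at $\xi$ with positive derivative, and at $\chi(\xi)$ with nonnegative derivative. By \S\ref{ssec:outer}, $\chi(\xi)-\xi\in\pi\Z$. The value $0$ is excluded. Indeed, if $w$ represents an orbit leaving $\gamma(\xi)$ outwards at a small angle, then $W-w$ is convex and increasing on a fixed right neighbourhood of $\xi$.

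Thus $\chi(\xi)-\xi\in\{\pi,2\pi\}$ almost everywhere on $J$. Since $\chi$ is nondecreasing, after removing at most one point $J$ splits into open intervals on which $\chi(\xi)=\xi+n\pi$, with $n=1$ or $n=2$. On such an interval, \eqref{bitangent} gives
\[
W(\xi+n\pi)=w_\xi(\xi+n\pi)=W(\xi).
\]
So the rotation by $n\pi$ carries this part of $\partial D$ into $\partial D$, and it preserves every outer orbit. Therefore $T_E=\Pi^nM$ at the point of $\Lc_j$ over $\xi$, for all large $j$. By \eqref{leaves}, Lemma \ref{lem:short} applies with $\hat H=\Hin\circ\Pi^n$. By continuity $\varphi_1^3/k^2$ is constant on all of $J$, and as in Case 1 we conclude that $k>0$ everywhere. Being periodic, $\chi(\xi)-\xi=n\pi$ is now constant.

From \eqref{bitangent} we get $W(\xi)=w_\xi(\xi+\pi)\leq W(\xi+\pi)$ for all $\xi$, and hence $D=-D$. By symmetry, outer arcs sweep an angle at most $\pi$, so $n=1$. Also $w_\xi\leq W$ on all of $\R$. A tangent orbit therefore never crosses $\partial D$, and $T_E$ is a diffeomorphism of $\A$.

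On a thin collar of $\Cr$ in $\A$, both $T_E$ and $\Pi M$ select continuously a transversal crossing of the same orbit. They agree at some point, hence on the whole collar. This proves (b). Finally $T_E^2=M^2$ and $H\circ M\simeq H$.

\smallskip\noindent\emph{Case 3: $k=0$ everywhere.}
Now $W\in\mathcal T$, and no orbit other than $\partial D$ is tangent to $\partial D$. For small $\theta$ of either sign, let $w\in\mathcal T$ represent the orbit through $\gamma(\xi)$ with signed angle $\theta$. The function $(W-w)/\theta\in\mathcal T$ depends analytically on $(\xi,\theta)$, also at $\theta=0$, and has a simple zero at $\xi$. So its next zero $\xi_1$ is analytic in $(\xi,\theta)$. Calling $-\theta_1$ the signed angle there, we obtain the extension $T_E(\xi,\theta)=(\xi_1,\theta_1)$.

Let $\iota(\xi,\theta)=(\xi,-\theta)$. The map $\iota T_E$ passes from one crossing to the next, so $(\iota T_E)^2=\Pi$. Both $H$ and $\Hin$ are $\iota$-invariant, and $\Hin\circ T_E\simeq H$ by \eqref{leaves}. Hence
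\[
H\circ T_E=H\circ\iota T_E\simeq\Hin\circ(\iota T_E)^2=\Hin\circ\Pi .
\]
As $\Pi$ commutes with $T_E$, we get $H\circ T_E^2\simeq H\circ\Pi$ and $H\circ T_E^4\simeq H$.
\end{proof}

\subsection{Analyticity of the interface}

\begin{prop}\label{prop:analytic}
Under the hypotheses of Theorem \ref{thm:smooth}, $r$ is analytic.
\end{prop}

\begin{proof}
In case (c) of Proposition \ref{prop:outer}, $\partial D$ is an ellipse. In the other two cases the level curves of $\Hin$ have the same coefficients $\varphi_1,\varphi_2$ as those of $H$. In case (b) this is because, by \eqref{laz}, these coefficients are invariant under the half-turn.

The map $T_I$ sends the point of $\{\Hin=\lambda\}$ over $\ell$ to a point of $\{H=\lambda\}$, lying over $f(\ell)+\lambda\tilde f(\ell)+O(\lambda^2)$ for some function $\tilde f$. By \eqref{gen} and \eqref{graph}, $S_{01}\tilde f=\varphi_1$. Up to sign, the area form is $(\varphi_1+2\lambda\varphi_2+O(\lambda^2))\,d\lambda\wedge d\ell$. Its invariance, at orders $0$ and $1$ in $\lambda$, gives
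\begin{equation}\label{area}
\varphi_1=(\varphi_1\circ f)f',\qquad
\frac{\varphi_2}{\varphi_1}-\frac{\varphi_2}{\varphi_1}\circ f=\frac1{2\varphi_1}\Big(\frac{\varphi_1\cdot(\varphi_1\circ f)}{S_{01}}\Big)' .
\end{equation}
Let dots stand for analytic functions of $(\y,f',f'')$. By Lemma \ref{lem:ode} and \eqref{laz}, the right-hand side of the second equation in \eqref{area} is such a function. Using $\varphi_1/k^2=\varrho_1^3/\varphi_1^2$ and the first equation, its left-hand side equals
\[
-\frac{4\varrho_1^3}{45\varphi_1^2}\Big(\frac{k_0''}{k_0}-f'^2\,\frac{k_1''}{k_1}\Big)+\cdots .
\]
On the other hand, the first equation says that $f'=(k_0/k_1)^{2/3}$, whence
\[
(\log f')''=\frac23\Big(\frac{k_0''}{k_0}-f'^2\,\frac{k_1''}{k_1}\Big)+\cdots .
\]
So $f'''$ is an analytic function of $(\y,f',f'')$, and Lemma \ref{lem:ode}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
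By Lemma \ref{lem:gutkin} and Propositions \ref{prop:outer} and \ref{prop:analytic}, $T_I$ and $T_E$ are analytic diffeomorphisms of $\A$, and $T_E$ extends analytically across $\theta=0$. The same is true of $T_I(\xi,\theta)=(\xi_1,\theta_1)$. Indeed, \eqref{G} gives $1-\cos\theta_1=(1-\cos\theta)\,U(\xi,\cos\theta)$ with $U$ analytic and positive, so that $\sin(\theta_1/2)=\sqrt U\sin(\theta/2)$. By \eqref{leaves} and Proposition \ref{prop:outer},
\[
H\circ\F\simeq H,\qquad H\circ T_E^4\simeq H .
\]

Take smooth action-angle coordinates $(\phi,I)$ for $H$ near $\Cr$, with $I=0$ on $\Cr$ and $I>0$ in $\A$. Put $\tau=\operatorname{sgn}(\theta)\sqrt I$. Then $(\phi,\tau)$ are smooth coordinates near $\theta=0$. Each of the maps $\F$ and $T_E^4$ preserves the side $\tau>0$ and, on it, the form $\tau\,d\tau\wedge d\phi$. Each also preserves $\tau^2$ to infinite order. So its components $(\phi_1,\tau_1)$ satisfy $\tau_1\simeq\tau$ and $\partial_\phi\phi_1\simeq1$. In other words, it has the same Taylor series as a shift $(\phi,\tau)\mapsto(\phi+\Theta(\tau),\tau)$.

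Two shifts commute, so $\F T_E^4\simeq T_E^4\F$. Both sides are analytic in $(\xi,\theta)$. They therefore coincide near $\theta=0$, and then on the whole of $\A$. Thus $T_I$ commutes with $T_E^4$ near the homothetic point of \S\ref{sec:local}. By Proposition \ref{prop:local}(b), the Taylor series of $r$ at its maximum is constant. Since $r$ is analytic, $D$ is a centred disc.
\end{proof}

\section{Variations of the energy}\label{sec:energy}

We turn to Theorem \ref{thm:energy}. Suppose that the hypothesis of Lemma \ref{lem:gutkin} holds at an energy $\E_*>\E_0$ and at energies $\E_j\to\E_*$, $\E_j\neq\E_*$. We must show that $r$ is constant.

Observe that an inner ray with data on the critical curve has tangential speed $\sqrt{2V_E}$, while its normal speed
\[
v_n(\xi)=\sqrt{2(V_I-V_E)}=\sqrt{2h+2\mu/r+\omega^2r^2}
\]
does not depend on $\E$.

\begin{lemma}\label{lem:anE}
Under these assumptions, $r$ is analytic.
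\end{lemma}

\begin{proof}
For $\E$ near $\E_*$, let $f(\xi,\E)$ be the parameter of the endpoint of the inner arc with initial data $(\xi,P_E(\xi))$. We claim that $f_\E<0$ at $\E_*$.

These arcs are not radial, because they end on $\Cr$, while a radial arc reverses $p$. So their angular momentum $L$ has constant sign, which is positive, as one sees at a critical point of $r$. Raising $\E$ increases the initial tangential speed and keeps the normal one. This variation of the velocity is a positive combination of a rotation towards the tangent and a dilation.

The rotation increases $p$ at fixed energy, so it decreases the final angle $\xi_1$, by \eqref{gen}. For the dilation, recall that $w=1/|z|$ solves $\partial_\eta^2w+w=\mu/L^2$. The initial values of $w$ and $\partial_\eta w$ do not change, so the variation of $w$ at $\xi_1$ is $(1-\cos(\xi_1-\xi))$ times that of $\mu/L^2$. It is negative, since a hyperbolic arc sweeps an angle in $(0,2\pi)$. Hence the orbit leaves $D$ earlier, and the claim follows.

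Now let
\[
\Psi(\xi_0,\xi_1,\E)=S(\xi_0,\xi_1;\E)-\int_{\xi_0}^{\xi_1}P_E(\xi;\E)\,d\xi .
\]
At the points $(\xi,f(\xi,\E),\E)$, the derivative $\Psi_0$ vanishes for all $\E$, and $\Psi_1$ vanishes for $\E=\E_j$ and $\E=\E_*$. Differentiating at $\E_*$,
\[
\Psi_{0\E}+S_{01}f_\E=0,\qquad\Psi_{1\E}+\Psi_{11}f_\E=0,\qquad S_{01}+\Psi_{11}f_\xi=0 .
\]
Therefore $\Psi_{1\E}f_\xi=-\Psi_{0\E}=S_{01}f_\E\neq0$. The quantities $\Psi_{0\E}$ and $\Psi_{1\E}$, and the values of $d\ell/d\xi$ at the two endpoints, are analytic functions of $\y$. So is $f'$, and Lemma \ref{lem:ode}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
The idea is to continue the identity $T_I(\Cr)=\Cr$ down to the energy $\E_0$, where $\Cr$ reaches the homothetic point $(0,0)$ of \S\ref{sec:local}.

\smallskip\noindent\emph{Step 1: continuation.}
For $(\xi,p)\in\T\times\R$, shoot from $\gamma(\xi)$ with momentum $p$ and inward normal speed $v_n(\xi)$. This produces a geodesic of $g_I$ for the value
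\[
E(\xi,p)=\frac{p^2}{2|\dot\gamma(\xi)|^2}+\frac{\omega^2}2r(\xi)^2>0
\]
of the energy. We prolong it regardless of $\partial D$. Call a point \emph{good} if near it there is an analytic function $t(\xi,p)>0$ such that, after length $t$, the geodesic crosses $\partial D$ outwards with normal speed $v_n$. The map $\mathcal K$ from initial to final data then preserves $E$.

The points of the critical curve for $\E_*$ are good. Indeed, near them the difference between the normal speed at the first exit and $v_n$ is analytic, by Lemma \ref{lem:anE}. It vanishes on the critical curves for the energies $\E_j$, hence identically.

The good points of the segment $\{0\}\times[0,P_E(0;\E_*)]$ form a relatively open set. This set is also closed. To see it, take a convergent sequence in it. The lengths $t$ are bounded, as geodesics are minimizing, and bounded away from $0$, as $v_n>0$. Along a subsequence they converge, and the limit crossing is transversal. The implicit function theorem gives an analytic crossing length near the limit point. It agrees with the previous function $t$ near some point of the sequence, so the identity for the normal speed persists by analyticity.

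Thus $(0,0)$ is good. The radial geodesic meets $\partial\tilde D$ only once after its start. So near $(0,0)$ the map $\mathcal K$ acts on $(x,p)$ as the inner map of \S\ref{sec:local} at energy $E(x,p)$.

\smallskip\noindent\emph{Step 2: the homothetic point.}
We use the notation of \S\ref{sec:local} with $m=1$ and $\E=\E_0$. Lemmas \ref{lem:jets} and \ref{lem:deg} concern one dynamics at a time, and for the inner one they hold at this energy too. With $\Omega=\omega^2r_0^4$, the map $\mathcal K$ preserves
\[
U(x,p)=2r_0^2(E-\E_0)=\frac{e^{-2u}p^2}{1+u'^2}+\Omega\,(e^{2u}-1).
\]
It acts as the inner map with parameter $b=b_1+U(x,p)$, where $b_1=2(\E_0+h)r_0^2\geq\Omega$. Suppose that $r$ is not constant.

If $\kappa=0$, then $u=\ep x^n/n+O_{n+1}$ with $\ep\neq0$ and $n\geq3$, and $\mathcal K$ has the form \eqref{degmap}. But $U=p^2+2\Omega\ep x^n/n+O_{n+1}$ has no term $x^{n-2}p^2$, against Lemma \ref{lem:deg}.

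Let $\kappa<0$. Since $\mathcal K=T_I+O_3$, the function
\[
U=p^2+\Omega\kappa x^2+\tfrac23\Omega u_3x^3+O_4
\]
is $T_I$-invariant modulo $O_4$. By (P3) and Lemma \ref{lem:jets}(i), $\kappa C=-\Omega$ and $u_3=0$. Hence
\[
U=p^2-cx^2+\tfrac12\Omega(u_4+\kappa^2)x^4-(\kappa+\kappa^2)x^2p^2+O_5 .
\]
Let $G_b$ be the polynomial of Lemma \ref{lem:jets}(ii) for the parameter $b$. As $\mathcal K$ preserves $U$ and $\partial c/\partial b=\kappa^2$, the function
\[
G_{b_1+U}=G_{b_1}-\kappa^2x^2(p^2-cx^2)+O_5
\]
is $\mathcal K$-invariant modulo $O_5$. Its difference with $U$ is $O_4$. The quartic part of this difference is invariant under the linear part of $T_I$ and has no term $p^4$, so it vanishes by (P3). The coefficients of $G_{b_1}$ therefore satisfy
\[
B=-\kappa,\qquad A+c\kappa^2=\tfrac12\Omega(u_4+\kappa^2).
\]
By \eqref{eqB} the first equation gives $d=0$, that is, $u_4=\kappa^2/2-\kappa/6$. By \eqref{eqA} and $\kappa C=-\Omega$, the second becomes
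\[
\frac C{12}+\frac{(1-2\kappa)^2}4N_1=\frac34\Omega+\frac C{12}.
\]
So $(1-2\kappa)^2N_1=3\Omega$. However, \eqref{ident} gives $(1-2\kappa)N_1=b_1+2\Omega\geq3\Omega$, and $1-2\kappa>1$. This contradiction completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:short}}\label{app}

\subsection{Short chords}
For small $\delta$, let $\Delta(\ell,\delta)$ be the $g_E$-distance between the points of $\partial D$ with parameters $\ell\pm\delta/2$, taken with the sign of $\delta$. It is odd in $\delta$ and smooth, and it is analytic if $r$ is. We claim that
\begin{equation}\label{chord}
\Delta=\delta-\frac{k^2}{24}\delta^3-\Big(\frac{kk''}{480}+\mathcal R_0\Big)\delta^5+O(\delta^7),
\end{equation}
where $\mathcal R_0$ is a universal polynomial in $k,k',K$, all evaluated at $\ell$.

In Fermi coordinates $(t,y)$ along $\partial D$, with $t=0$ at $\ell$ and $y>0$ outside $D$,
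\[
g_E=dy^2+\big(1+ky-\tfrac12Ky^2+O(y^3)\big)^2dt^2 .
\]
The chord is a graph over $|t|\leq\delta/2$, with $y=O(\delta^2)$, $y'=O(\delta)$ and $y''=k(\ell+t)+O(\delta^2)$. Its length is the integral of
\[
1+\big(ky+\tfrac12y'^2\big)-\big(\tfrac12Ky^2+\tfrac12kyy'^2+\tfrac18y'^4\big)+O(\delta^6).
\]
Let $y_*$ solve $y_*''=k(\ell+t)$ with $y_*(\pm\delta/2)=0$. It is critical for the integral of the first bracket, and $y'-y_*'=O(\delta^3)$. So replacing $y$ by $y_*$ changes the length by $O(\delta^7)$. Since
\[
y_*'=kt+k'\Big(\frac{t^2}2-\frac{\delta^2}{24}\Big)+k''\frac{t^3}6+O(\delta^4),
\]
the first bracket contributes
\[
-\frac12\int y_*'^2\,dt=-\frac{k^2}{24}\delta^3-\Big(\frac{kk''}{480}+\frac{k'^2}{1440}\Big)\delta^5+O(\delta^6).
\]
The second contributes a combination of $Kk^2\delta^5$ and $k^4\delta^5$, up to $O(\delta^6)$. As $\Delta$ is odd, \eqref{chord} follows.

The data of the chord at its two ends are $q_\pm=(\ell\pm\delta/2,\cos\theta_\pm)$, where
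\begin{equation}\label{ends}
\cos\theta_\pm=\partial_\delta\Delta\pm\tfrac12\partial_\ell\Delta=1-\tfrac18k^2\delta^2+O(\delta^3).
\end{equation}
For $k\delta<0$ we have $M(q_-)=q_+$. The determinations $\theta_\pm=-k\delta/2+O(\delta^2)$ are smooth, and analytic if $r$ is. So both maps $(\ell,\delta)\mapsto(\ell\pm\delta/2,\theta_\pm)$ are local diffeomorphisms along $\delta=0$. This proves the first assertion of the lemma.

\subsection{Formal integrals}
Suppose that $\hat H\circ M\simeq H$, that is, $\hat H(q_+)-H(q_-)$ is flat at $\delta=0$. Changing $\delta$ into $-\delta$ exchanges $q_+$ and $q_-$. Hence, with $F=\hat H-H$, the sum $F(q_+)+F(q_-)$ is flat. If $F=F_n(\ell)(1-\cos\theta)^n$ up to higher powers of $1-\cos\theta$, this sum equals
\[
2F_n(\ell)\,(k^2\delta^2/8)^n+O(\delta^{2n+1}).
\]
By induction all the $F_n$ vanish. Thus $\hat H\simeq H$, and $H(q_+)-H(q_-)$ is flat.

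Let $P(\ell,\lambda)$ be the right-hand side of \eqref{graph}, and set
\[
\Xi(\ell,\delta,\tau)=\Delta(\ell,\delta)-\int_{\ell-\delta/2}^{\ell+\delta/2}P(t,\tau^2)\,dt .
\]
For $\delta=O(\tau)$, \eqref{chord} gives
\begin{align*}
\Xi={}&\Big[\tau^2\varphi_1\delta-\frac{k^2}{24}\delta^3\Big]\\
&+\Big[\tau^4\varphi_2\delta+\frac{\tau^2\varphi_1''}{24}\delta^3-\Big(\frac{kk''}{480}+\mathcal R_0\Big)\delta^5\Big]+O(\tau^7).
\end{align*}
The equation $H(q_-)=\tau^2$ has a smooth solution $\delta(\ell,\tau)=\delta_1\tau+O(\tau^2)$, with $\delta_1=\sqrt{8\varphi_1}/|k|$. Along it, $q_+$ lies on $\{H=\tau^2\}$ up to a flat error. By \eqref{ends}, both $\partial_\delta\Xi$ and $\partial_\ell\Xi$ are then flat in $\tau$.

The flatness of $\partial_\delta\Xi$ gives $\delta=\delta_1\tau+O(\tau^3)$. The flatness of both derivatives shows that the Taylor coefficients in $\tau$ of $\Xi(\ell,\delta(\ell,\tau),\tau)$ do not depend on $\ell$. The first bracket is stationary at $\delta=\delta_1\tau$, so the coefficients of $\tau^3$ and $\tau^5$ are
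\[
\frac23\varphi_1\delta_1\qquad\text{and}\qquad
\delta_1\Big[\varphi_2+\frac{\varphi_1\varphi_1''}{3k^2}-\frac{64\varphi_1^2}{k^4}\Big(\frac{kk''}{480}+\mathcal R_0\Big)\Big].
\]
The constancy of the first gives $\varphi_1=\varrho_1|k|^{2/3}$, and shows that $\delta_1$ is a constant multiple of $1/\varphi_1$. In the second we substitute
\[
\varphi_1''=\varphi_1\Big(\frac{2k''}{3k}-\frac{2k'^2}{9k^2}\Big).
\]
Since $\frac29-\frac2{15}=\frac4{45}$, we obtain \eqref{laz}.\qed

\begin{thebibliography}{99}

\bibitem{ADK} A. Avila, J. De Simoi and V. Kaloshin, \emph{An integrable deformation of an ellipse of small eccentricity is an ellipse}, Ann. of Math. 184 (2016), 527--558.

\bibitem{BBDT} S. Baranzini, V. L. Barutello, I. De Blasi and S. Terracini, \emph{On the Birkhoff conjecture for Kepler billiards}, arXiv:2507.08446.

\bibitem{BT} S. Baranzini and S. Terracini, \emph{Analytic rigidity and symbolic dynamics for two-centre billiards}, arXiv:2609.02310.

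\bibitem{BCD} V. L. Barutello, A. M. Cherubini and I. De Blasi, \emph{Exploration of billiards with Keplerian potential}, arXiv:2312.01312.

\bibitem{BDT} V. L. Barutello, I. De Blasi and S. Terracini, \emph{Chaotic dynamics in refraction galactic billiards}, Nonlinearity 36 (2023); arXiv:2212.01150.

\bibitem{Bi} M. Bialy, \emph{Convex billiards and a theorem by E. Hopf}, Math. Z. 214 (1993), 147--154.

\bibitem{BM} M. Bialy and A. E. Mironov, \emph{The Birkhoff--Poritsky conjecture for centrally-symmetric billiard tables}, Ann. of Math. 196 (2022), 389--413.

\bibitem{DT1} I. De Blasi and S. Terracini, \emph{Refraction periodic trajectories in central mass galaxies}, Nonlinear Anal. 218 (2022); arXiv:2105.02108.

\bibitem{DT2} I. De Blasi and S. Terracini, \emph{On some refraction billiards}, Discrete Contin. Dyn. Syst. 43 (2023); arXiv:2108.11159.

\bibitem{DEK} N. Delis, C. Efthymiopoulos and C. Kalapotharakos, \emph{Effective power-law dependence of Lyapunov exponents on the central mass in galaxies}, Mon. Not. R. Astron. Soc. 448 (2015), 2448--2468.

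\bibitem{GJ} G. Gallavotti and I. Jauslin, \emph{A theorem on ellipses, an integrable system and a theorem of Boltzmann}, arXiv:2008.01955.

\bibitem{Gl} A. Glutsyuk, \emph{On 4-reflective complex analytic planar billiards}, J. Geom. Anal. 27 (2017); arXiv:1405.5990.

\bibitem{Gu} E. Gutkin, \emph{Capillary floating and the billiard ball problem}, J. Math. Fluid Mech. 14 (2012), 363--382.

\bibitem{KS} V. Kaloshin and A. Sorrentino, \emph{On the local Birkhoff conjecture for convex billiards}, Ann. of Math. 188 (2018), 315--380.

\bibitem{KP} V. Kovachev and G. Popov, \emph{Invariant tori for the billiard ball map}, Trans. Amer. Math. Soc. 317 (1990), 45--81.

\bibitem{La} V. F. Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. 7 (1973), 185--214.

\bibitem{MM} S. Marvizi and R. Melrose, \emph{Spectral invariants of convex planar regions}, J. Differential Geom. 17 (1982), 475--502.

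\bibitem{Ma} J. N. Mather, \emph{Glancing billiards}, Ergodic Theory Dynam. Systems 2 (1982), 397--403.

\bibitem{OA1} OpenAI, \emph{Continuous phase foliations create analytic caustic collars}, preprint (2026), github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Rigidity of smooth billiards with a continuous caustic collar}, preprint (2026), github.com/openai/math.

\bibitem{Pa} A. A. Panov, \emph{Elliptical billiard table with Newtonian potential}, Math. Notes 55 (1994).

\bibitem{TZ} A. Takeuchi and L. Zhao, \emph{Conformal transformations and integrable mechanical billiards}, Adv. Math. 436 (2024); arXiv:2110.03376.

\end{thebibliography}
\end{document}
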